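\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Where ladders and zycles accumulate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the accumulation point of Tur\'an densities of $k$-uniform hypergraphs
found by Conlon and Sch\"ulke equals $1-(\log k-\log\log k+\gamma+o(1))/k$, where
$\gamma$ is Euler's constant. We also determine the Tur\'an density of each ladder of
fixed length at least three up to $o(1/k)$, and that of each zycle of fixed length at
least three up to $O(1/k)$.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-uniform hypergraph, or $k$-graph, is a collection of $k$-element subsets, called
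edges, of a finite vertex set. For a $k$-graph $F$, let $\ex(n,F)$ be the largest number
of edges in an $F$-free $k$-graph on $n$ vertices. The Tur\'an density of $F$ is
\[
\pi(F)=\lim_{n\to\infty}\ex(n,F)\Big/\binom nk .
\]
For graphs this number is determined by the chromatic number, but for $k\ge3$ it is
known, even approximately, in few cases. See \cite{K} for a survey.

Conlon and Sch\"ulke \cite{CS1} proved that the set $\Pi^{(k)}$ of Tur\'an densities of
single $k$-graphs has an accumulation point in $[0,1)$ for every $k\ge3$. They used two
families, each built on disjoint $(k-1)$-sets $S_1,\dots,S_\ell$. The \emph{ladder}
$L^{(k)}_\ell$ has the edges $S_i\cup\{v\}$ for $i<\ell$ and $v\in S_{i+1}$, and one more
edge formed by $S_\ell$ and a new vertex. For $\ell\ge2$, the \emph{zycle}
$Z^{(k)}_\ell$ has the edges $S_i\cup\{v\}$ for $i\in\mathbb Z/\ell\mathbb Z$ and
$v\in S_{i+1}$ (see also \cite{DJ,PS}). The result of \cite{CS1} is that
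$\pi(L^{(k)}_\ell)$ is strictly increasing in $\ell$ and that
\begin{equation}\label{eq:alpha}
\alpha^{(k)}:=\lim_{\ell\to\infty}\pi(L^{(k)}_\ell)=\inf_{\ell\ge2}\pi(Z^{(k)}_\ell).
\end{equation}
That argument does not locate the limit. Conlon and Sch\"ulke showed separately that
$\alpha^{(k)}\le\frac{k-2}{k-1}$, with equality for $k=3$. They asked for the value of
$\alpha^{(k)}$ when $k\ge4$, and whether it lies in $\Pi^{(k)}$.

Much has since been learned about $\Pi^{(k)}$ as a set. It has infinitely many
accumulation points \cite{CS2}, and Chen and Liu showed that its closure is
$\{0\}\cup[k!/k^k,1]$ for large $k$ (see the account in \cite{XY}). For $k=3$, Wang
\cite{W} found the Tur\'an densities of infinitely many zycles. These results do not
locate $\alpha^{(k)}$ for $k\ge4$. Here we do so up to an error of $o(1/k)$. In
particular, the bound $\frac{k-2}{k-1}$ is not tight for large $k$. Logarithms are
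natural and $\gamma=0.5772\ldots$ is Euler's constant.

\begin{theorem}\label{thm:short}
As $k\to\infty$,
\[
\alpha^{(k)}=1-\frac{\log k-\log\log k+\gamma+o(1)}{k}.
\]
\end{theorem}

We obtain this from a result about individual ladders and zycles. Put
$\kappa=\log k-\log\log k$ and write $\log_{(j)}$ for the $j$-times iterated logarithm.

\begin{theorem}\label{thm:main}
The following hold as $k\to\infty$.
\begin{enumerate}
\item\label{it:low} $\alpha^{(k)}\ge 1-(\kappa+\gamma+o(1))/k$.
\item\label{it:zyc} For every $\eta>0$, there is some $\ell$, independent of $k$, with
$\pi(Z^{(k)}_\ell)\le 1-(\kappa+\gamma-\eta)/k$ for all large $k$. Moreover,
$\pi(Z^{(k)}_\ell)=1-(\kappa+O_\ell(1))/k$ for every fixed $\ell\ge3$.
\item\label{it:lad} For every fixed $\ell\ge3$,
\[
\pi(L^{(k)}_\ell)=1-\frac{\kappa+\log_{(\ell-1)}k+1+o(1)}{k}.
\]
\end{enumerate}
\end{theorem}

By \eqref{eq:alpha}, the first two points give Theorem~\ref{thm:short}. The two families
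thus approach $\alpha^{(k)}$ very differently. A zycle of bounded length already comes
within $\eta/k$ of it, while each additional rung of a ladder replaces the leading term
of $k(\alpha^{(k)}-\pi(L_\ell^{(k)}))$ by its logarithm.

The closest earlier work that we know of is by Bohman, Frieze, Mubayi and Pikhurko
\cite{BFMP}. They showed that the largest density of a $k$-graph with independent
neighbourhoods is $1-(2+o(1))\log k/k$. Our construction starts from their idea of
combining a sum condition on the classes of a partition with the requirement that edges
meet every class. We use a nested sequence of partitions and let each $k$-set use the
first one whose classes it all meets. Euler's constant then appears as the mean of the
limiting distribution in the coupon collector problem. The matching upper bound rests on
Finner's inequality.

Our results are asymptotic in $k$. They do not give the exact value of $\alpha^{(k)}$ for
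any $k\ge4$, and they do not decide whether $\alpha^{(k)}\in\Pi^{(k)}$. Our upper bound
also does not cover $Z_2^{(k)}$.

\section{Preliminaries}

We drop the superscript $(k)$ from ladders and zycles and assume throughout that $k$ is
large. Unless stated otherwise, random vertices and tuples are uniform and independent.
The \emph{density} of a $k$-graph is the probability that a random $k$-tuple of its
vertices forms an edge. We use the following standard form of supersaturation (see
\cite[Theorem~2.1]{CS1}).

\begin{theorem}[Supersaturation]\label{thm:sup}
For every $k$-graph $F$ with an edge and every $\varepsilon>0$, there is a $k$-graph of
density at least $\pi(F)-\varepsilon$ that admits no homomorphism from $F$.
\end{theorem}

We also need three facts from probability. The first is Finner's generalisation of
H\"older's inequality, applied to indicator functions.

\begin{theorem}[Finner \cite{F}]\label{thm:finner}
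Let $(\xi_v)_{v\in V}$ be finitely many independent random variables. For $i\in[m]$, let
$A_i$ be an event determined by $(\xi_v)_{v\in M_i}$ and let $\omega_i>0$. If
$\sum_{i:\,v\in M_i}\omega_i\le1$ for every $v\in V$, then
$\PP(\bigcap_iA_i)\le\prod_i\PP(A_i)^{\omega_i}$.
\end{theorem}

\begin{theorem}[Erd\H os--R\'enyi \cite{ER}]\label{thm:coupon}
Throw $k$ balls independently and uniformly into $m$ bins. If $m\to\infty$ and
$me^{-k/m}\to z\in(0,\infty)$, then the probability that no bin is empty tends to
$e^{-z}$.
\end{theorem}

The last fact is familiar from Raz's work on parallel repetition \cite{R}.

\begin{lemma}\label{lem:cond}
Let $v_1,\dots,v_t$ be independent with law $\mu$ on a finite set. Suppose that,
conditioned on some event of probability $\varepsilon>0$, they all have the law $\nu$.
Then $\sum_v|\nu(v)-\mu(v)|\le\sqrt{2\log(1/\varepsilon)/t}$.
\end{lemma}

\begin{proof}
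The conditioned joint law has relative entropy at most $\log(1/\varepsilon)$ with respect
to $\mu^{\otimes t}$. By superadditivity, $\nu$ has relative entropy at most
$\log(1/\varepsilon)/t$ with respect to $\mu$. Now apply Pinsker's inequality.
\end{proof}

Finally, for $0<q<1$, set
\[
g(q)=-\log\log(1/q).
\]
This function is increasing, it is the inverse of $x\mapsto\exp(-e^{-x})$, and
\[
\int_0^1g(q)\,dq=-\int_0^\infty e^{-u}\log u\,du=\gamma .
\]

\section{Proof of Theorem~\ref{thm:main}}

In Part~I we construct dense ladder-free $k$-graphs, which gives all the lower bounds on
Tur\'an densities. Part~II contains the main lemma for the upper bounds. We apply it to
zycles in Part~III and to ladders in Part~IV.

\subsection{Part I}
The following lemma describes what the construction achieves.

\begin{lemma}\label{lem:constr}
Fix $\eta>0$. Let $\frac12\log k\le c_1<\dots<c_J\le3\log k$, with $c_{j+1}-c_j\ge\eta$
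for all $j<J$. Let $m_j=\lfloor k/c_j\rfloor$ and let $p_j$ be the probability that $k$
random balls leave at least one of $m_j$ bins empty. Then
\[
k\big(1-\pi(L_{J+1})\big)\le c_1+\sum_{j=1}^{J-1}(c_{j+1}-c_j)p_j+O(k^2e^{-c_J})+o(1).
\]
\end{lemma}

\begin{proof}
We first define partitions $\mathcal P_j=\{P_{j,1},\dots,P_{j,m_j}\}$ of $[0,1)$ into
classes of equal measure, each a finite union of intervals. Let $\mathcal P_1$ consist of
intervals. Given $\mathcal P_{j-1}$, lay its last $m_{j-1}-m_j$ classes end to end and
cut the result into $m_j$ consecutive pieces of equal measure. Add the $i$th piece to
$P_{j-1,i}$ to form $P_{j,i}$. Since $m_{j-1}-m_j\ge\eta k/(9\log^2k)-1$, each class of
$\mathcal P_{j-1}$ meets at most
\begin{equation}\label{eq:unsafe}
\frac{m_j}{m_{j-1}-m_j}+2=O_\eta(\log k)
\end{equation}
classes of $\mathcal P_j$.

A set \emph{covers} $\mathcal P_j$ if it meets each of its classes. As
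$P_{j-1,i}\subseteq P_{j,i}$ for $i\le m_j$, a set that covers $\mathcal P_{j-1}$ also
covers $\mathcal P_j$. The \emph{level} of a set that covers $\mathcal P_J$ is the least
$j$ for which it covers $\mathcal P_j$. A set of level $1$ has \emph{type} $(1,0)$. A set
of level $j\ge2$ has type $(j,i)$, where $i$ is the least index for which it misses
$P_{j-1,i}$.

Call a class of $\mathcal P_j$ \emph{safe} for the type $\tau=(j,i)$ if $j=1$ or if it is
disjoint from $P_{j-1,i}$. Adding a point of a safe class to a set of type $\tau$ does
not change its type. By \eqref{eq:unsafe}, the number $s_\tau$ of safe classes satisfies
$k/s_\tau=c_j+o(1)$, uniformly in $\tau$. Label the safe classes bijectively with the
elements of $\mathbb Z/s_\tau\mathbb Z$. Let $\varphi_\tau(v)$ be the label of the safe
class containing $v$, or $0$ if there is none. By averaging, there is a residue $r_\tau$
such that the set $e$ of $k$ independent uniform points of $[0,1)$ satisfies
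\[
\PP\Big(e\text{ has type }\tau\text{ and }\sum_{v\in e}\varphi_\tau(v)=r_\tau\Big)
\le\frac{\PP(e\text{ has type }\tau)}{s_\tau}.
\]

Let $H$ be the $k$-graph on $n$ equally spaced points of $[0,1)$ in which a $k$-set $e$
is an edge if
\begin{enumerate}
\item[(a)] every $(k-1)$-subset of $e$ covers $\mathcal P_J$, and
\item[(b)] $\sum_{v\in e}\varphi_\tau(v)\ne r_\tau$, where $\tau$ is the type of $e$.
\end{enumerate}
Consider a $(k-1)$-set $S$ that lies in an edge. By (a), it has a type $\tau=(j,i)$ with
$j\le J$. Let $P$ be the safe class with label $r_\tau-\sum_{v\in S}\varphi_\tau(v)$. For
each vertex $v\in P\setminus S$, the set $S\cup\{v\}$ has type $\tau$ and violates (b).
Hence a set all of whose vertices extend $S$ to an edge misses $P$, and so does not cover
$\mathcal P_j$. It follows that the levels of the sets $S_1,S_2,\dots$ in a ladder in $H$
strictly increase. Therefore $H$ is $L_{J+1}$-free.

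Now let $n\to\infty$, so that a random $k$-set behaves like $k$ independent uniform
points. Condition (a) fails only if some class of $\mathcal P_J$ receives at most one
point. This has probability at most $(m_J+k)e^{-(k-1)/m_J}=O(ke^{-c_J})$. The probability
that $e$ has a type and violates (b), multiplied by $k$, is at most
\[
\sum_{j=1}^J\big(c_j+o(1)\big)\PP(e\text{ has level }j)
\le c_1+\sum_{j=1}^{J-1}(c_{j+1}-c_j)p_j+o(1).\qedhere
\]
\end{proof}

We apply the lemma with $c_j=\kappa+x_j$. The union bound gives
\begin{equation}\label{eq:union}
p_j\le m_je^{-k/m_j}\le\frac{\log k}{c_j}\,e^{-x_j}.
\end{equation}

To prove \eqref{it:low}, fix $K,\eta>0$ and put $x_j=-K+(j-1)\eta$. Take $J$ as large as
possible subject to $c_J\le3\log k$, so that $k^2e^{-c_J}\to0$. For each fixed $j$ we have
$m_je^{-k/m_j}\to e^{-x_j}$, so $p_j\to1-\exp(-e^{-x_j})$ by Theorem~\ref{thm:coupon}.
Moreover, $p_j\le2e^{-x_j}$ for all $j$ by \eqref{eq:union}. Since
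$\alpha^{(k)}\ge\pi(L_{J+1})$, dominated convergence yields
\begin{align*}
\limsup_{k\to\infty}\big(k(1-\alpha^{(k)})-\kappa\big)
&\le-K+\eta\sum_{j\ge1}\big(1-\exp(-e^{-x_j})\big)\\
&\le\eta-K+\int_{-K}^\infty\big(1-\exp(-e^{-x})\big)\,dx\\
&=\eta+\int_0^1\max\{g(q),-K\}\,dq .
\end{align*}
The last expression tends to $\gamma$ as $\eta\to0$ and $K\to\infty$, which proves
\eqref{it:low}.

For the lower bound in \eqref{it:lad}, fix $\ell\ge3$ and put
\begin{equation}\label{eq:y}
y_j=\log_{(\ell-j)}k\qquad(1\le j\le\ell-1).
\end{equation}
Thus $y_{j+1}=e^{y_j}$ and $y_{\ell-1}=\log k$. Take $J=\ell-1$, $x_1=y_1$ and
$x_j=y_j+\sqrt{y_j}$ for $j\ge2$. Then $k^2e^{-c_J}=e^{-\sqrt{\log k}}\log k=o(1)$. By
\eqref{eq:union}, we have $(c_{j+1}-c_j)p_j\le(1+o(1))e^{y_j-x_j}$, which is $1+o(1)$ for
$j=1$ and $o(1)$ for $j\ge2$. Hence $k(1-\pi(L_\ell))\le\kappa+y_1+1+o(1)$.

\subsection{Part II}
Let $H$ be any $k$-graph with vertex set $V$, and let $\mu$ be the uniform probability
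measure on $V$. For $S\in V^{k-1}$, define
\[
M(S)=\{v\in V:\text{ the $k$-tuple $(S,v)$ does not form an edge of }H\}.
\]
Call $S$ \emph{light} if $k\mu(M(S))\le\log^3k$. A tuple \emph{meets} a set if one of its
entries lies in that set, and \emph{misses} it otherwise.

Put $t=\lceil k^{2/3}\rceil$. We split each $(k-1)$-tuple as $(U,W)$, with a \emph{head}
$U\in V^{k-t}$ and a \emph{tail} $W\in V^{t-1}$. Tails are short enough that, for every
light $S$,
\begin{equation}\label{eq:tail}
\PP_W\big(W\text{ meets }M(S)\big)\le\frac{t\log^3k}{k}.
\end{equation}
The \emph{cost} of a head is $c(U)=k\,\E_W\,\mu(M(U,W))$. Thus $H$ has density
$1-\E\,c(U)/k$.

Tails are also long enough that, for a fixed head $U$, the sets $M(U,W)$ must be spread
evenly over $V$. This is why it is expensive to have many heads meet all of them.

\begin{lemma}\label{lem:main}
Let $U$ be a head, let $\mathcal W$ contain all but at most a $\log^{-2}k$ proportion of
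the tails, and let $\log^{-3}k\le q\le1-1/k$. Suppose that, with probability at least
$q$, a random head meets every set $M(U,W)$ for which $W\in\mathcal W$ and $(U,W)$ is
light. Then
\[
c(U)\ge\kappa+\Big(1-\frac1{\log k}\Big)g(q)-o(1),
\]
where the error term depends only on $k$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, put $c=\kappa+(1-1/\log k)g(q)-\eta$, and suppose that $c(U)\le c$.
We derive a contradiction for all $k\ge k_0(\eta)$. Since
$-\log(3\log\log k)\le g(q)\le\log k$, we have $\frac12\log k\le c\le2\log k$.
Furthermore,
\begin{equation}\label{eq:c}
\frac kc\,e^{-c}=\frac{\log k}{c}\,e^{g(q)/\log k}\,e^{\eta}\log\frac1q
\ge\big(e^\eta-o(1)\big)\log\frac1q .
\end{equation}
Indeed, if $g(q)\ge0$, then $c/\log k\le1+g(q)/\log k\le e^{g(q)/\log k}$. If $g(q)<0$,
then $c\le\log k$ and $g(q)=o(\log k)$.

\emph{The sets are evenly spread.} Write $M_W=M(U,W)$, $w(v)=\PP_W(v\in M_W)$ and
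$\varepsilon=\E_v\,w(v)\le c/k$. Let $\delta=k^{-1/10}$. The event that $(U,W,v)$ is not
an edge has probability $\varepsilon$ and is symmetric in the last $t$ entries. If
$\varepsilon>0$, then conditioned on this event each of these entries has law
$w\mu/\varepsilon$. By Lemma~\ref{lem:cond}, and because $x\sqrt{\log(1/x)}$ is
increasing for small $x$,
\[
\E_v|w(v)-\varepsilon|\le\varepsilon\sqrt{\frac{2\log(1/\varepsilon)}t}
\le\frac ck\sqrt{\frac{2\log k}{t}}\le\frac{\delta^2c}k .
\]
The final bound also holds when $\varepsilon=0$. Put $d=(1+\delta)c/k$ and
$Y=\{v:w(v)>d\}$. On $Y$ we have $w-\varepsilon\ge\delta w/2$, so
\[
\E_W\,\mu(M_W\cap Y)=\E_v\big[w(v)\mathbf 1_{v\in Y}\big]\le2\delta c/k .
\]

Call $W$ \emph{good} if $W\in\mathcal W$, the tuple $(U,W)$ is light and
$k\mu(M_W\cap Y)\le\sqrt\delta$. By Markov's inequality, a random tail is good with
probability $1-O(\log^{-2}k)$. Hence the mean of $k\mu(M_W)$ over the good tails is at
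most $c+o(1)$. Jensen's inequality and \eqref{eq:c} now give
\begin{equation}\label{eq:R}
R_0:=\frac1d\,\E_W\big[\mathbf 1_{W\text{ good}}\,e^{-k\mu(M_W)}\big]
\ge(1-o(1))\frac kc\,e^{-c}\ge\Big(1+\frac\eta2\Big)\log\frac1q .
\end{equation}

\emph{A random set often misses one of them.} Let $N$ be Poisson with mean $k$, and let
$X$ be the set of vertices occurring among $N$ independent random vertices. The events
$v\in X$ are independent, and $X$ misses a set $A$ with probability $e^{-k\mu(A)}$.

Condition on $X\cap Y$. If $X$ meets $M_W$ for all good $W$, then it meets
$M_W\setminus Y$ for each good $W$ with $X\cap Y\cap M_W=\varnothing$. Give each of these
events the weight $1/(d|V|^{t-1})$. The total weight at a vertex $v\notin Y$ is at most
$w(v)/d\le1$. By Theorem~\ref{thm:finner} and the inequality $1-x\le e^{-x}$, the
conditional probability that $X$ meets $M_W$ for all good $W$ is at most $e^{-R}$, where
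\[
R=\frac1d\,\E_W\big[\mathbf 1_{W\text{ good}}\,\mathbf 1_{X\cap Y\cap M_W=\varnothing}\,
e^{-k\mu(M_W)}\big].
\]
We have $0\le R\le R_0$, and the last condition in the definition of a good tail gives
$\E R\ge(1-\sqrt\delta)R_0$. By concavity, $1-e^{-R}\ge(R/R_0)(1-e^{-R_0})$. Using
\eqref{eq:R}, we see that $X$ misses $M_W$ for some good $W$ with probability at least
\[
(1-\sqrt\delta)\big(1-q^{1+\eta/2}\big)\ge(1-\sqrt\delta)(1-q)(1+\eta q/2).
\]

Finally, $\PP(N<k-t)\le e^{-t^2/(2k)}\le e^{-k^{1/3}/2}$. If $N\ge k-t$, then the first
$k-t$ sampled vertices form a random head, which misses every set that $X$ misses. The
hypothesis of the lemma therefore implies that
\[
1-q\ge(1-\sqrt\delta)(1-q)(1+\eta q/2)-e^{-k^{1/3}/2}.
\]
This is false for large $k$, since $1-q\ge1/k$, $q\ge\log^{-3}k$ and
$\sqrt\delta=k^{-1/20}$.
\end{proof}

\subsection{Part III}
We now prove \eqref{it:zyc}. Fix $\ell\ge3$. By Theorem~\ref{thm:sup}, there is a
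$k$-graph $H$ admitting no homomorphism from $Z_\ell$ such that
\begin{equation}\label{eq:Z}
k(1-\pi(Z_\ell))\ge\E\,c(U)-1/k .
\end{equation}
We will define a weighted digraph on the heads that has almost no short cycles, and in
which cheap heads have large out-degree.

For each head $U$, consider the nonnegative functions $f_U(U',W)$ of a head $U'$ and a
tail $W$ that satisfy the following conditions:
\begin{enumerate}
\item[(i)] if $f_U(U',W)>0$, then $(U,W)$ is light and $U'$ misses $M(U,W)$;
\item[(ii)] $\sum_Wf_U(U',W)\le1$ for every $U'$;
\item[(iii)] $\E_{U'}f_U(U',W)\le\log^2k/|V|^{t-1}$ for every $W$.
\end{enumerate}
Choose one for which the sum of all values is as large as possible, and put
\[
D(U,U')=\sum_Wf_U(U',W),\qquad q(U)=1-\E_{U'}D(U,U').
\]
Let $\mathcal W$ be the set of tails for which (iii) is strict. By (ii), it omits at most
a $\log^{-2}k$ proportion of the tails. If $D(U,U')<1$, then $U'$ meets $M(U,W)$ whenever
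$W\in\mathcal W$ and $(U,W)$ is light, as otherwise $f_U(U',W)$ could be increased. Since
$\PP_{U'}(D(U,U')<1)\ge q(U)$, Lemma~\ref{lem:main} shows that
\begin{equation}\label{eq:cost}
c(U)\ge\kappa+\Big(1-\frac1{\log k}\Big)g(q)-o(1)
\quad\text{if}\quad\log^{-3}k\le q\le\min\{q(U),1-1/k\}.
\end{equation}

Next, let $j\ge3$ divide $\ell$. We claim that, for independent random heads indexed by
$\mathbb Z/j\mathbb Z$,
\begin{equation}\label{eq:cycles}
\rho_j:=\E\prod_iD(U_i,U_{i+1})\le k^{-1/4}.
\end{equation}
To see this, expand the product as $\sum_{W_1,\dots,W_j}\prod_if_{U_i}(U_{i+1},W_i)$. In
every nonzero term, $U_{i+1}$ misses $M(U_i,W_i)$ for all $i$. Some $W_{i+1}$ must then
meet $M(U_i,W_i)$. Otherwise the tuples $(U_i,W_i)$ would give a homomorphism from $Z_j$,
and hence from $Z_\ell$, to $H$. By symmetry and (ii),
\[
\rho_j\le j\,\E_{U_1,U_2,U_3}\sum_{W_1,W_2}f_{U_1}(U_2,W_1)\,f_{U_2}(U_3,W_2)\,
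\mathbf 1_{W_2\text{ meets }M(U_1,W_1)} .
\]
As $j\ge3$, the head $U_3$ is independent of $U_1$ and $U_2$. Average over $U_3$ using
(iii), sum over $W_2$ using (i) and \eqref{eq:tail}, and then sum over $W_1$ using (ii).
This gives $\rho_j\le jt\log^5k/k\le k^{-1/4}$, as claimed.

Now let $\beta\in(0,1)$ be fixed, and suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $\beta=1/(2\ell)$;
\item[(B)] $N!$ divides $\ell$, for some $N\ge3$ with
$N\big(\frac{1+\beta}2\big)^{N-1}\le\frac12$.
\end{enumerate}
We show that there is some $\sigma=\sigma(\ell)>0$ such that
\begin{equation}\label{eq:dist}
\PP\big(q(U)\le x\big)\le x/\beta+k^{-\sigma}\qquad\text{for all }x\ge0.
\end{equation}
Let $A=\{U:q(U)\le x\}$ and $a=\PP(U\in A)$. We may assume that $a>x/\beta$. Then, for
every $U\in A$, the mean of $1-D(U,U')$ over $U'\in A$ is at most $x/a<\beta$.

In case (A), we use that a product of numbers $D_i\in[0,1]$ is at least
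$1-\sum_i(1-D_i)$. This gives $\rho_\ell\ge a^\ell/2$, so \eqref{eq:dist} follows from
\eqref{eq:cycles}.

In case (B), choose $U_1,\dots,U_N$ independently and uniformly from $A$. Orient each
pair in $[N]$ at random, and keep an arc from $i$ to $i'$ with probability
$D(U_i,U_{i'})$, making all these choices independently. Given $U_i$, the $N-1$ possible
arcs leaving $i$ appear independently, each with probability at least $(1-\beta)/2$. So,
with probability at least $1/2$, every index has an outgoing arc. In that case there is a
directed cycle, whose length lies between $3$ and $N$. Counting cycles in expectation
gives
\[
\frac12\le\sum_{j=3}^NN^j\frac{\rho_j}{a^j}\le N^{N+1}k^{-1/4}a^{-N},
\]
and \eqref{eq:dist} follows again.

To conclude, list the heads in nondecreasing order of $q(U)$ and assign to them
consecutive subintervals of $(0,1)$ of equal length. Let $U_\xi$ be the head whose
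interval contains $\xi$. Then $\PP(q(U)\le q(U_\xi))\ge\xi$. By \eqref{eq:dist}, we have
$q(U_\xi)\ge\beta^2\xi$ whenever $\xi\ge\log^{-2}k$. For these $\xi$ we apply
\eqref{eq:cost} with $q=\beta^2\xi$, and for the others we use $c(U_\xi)\ge0$. Since
$\kappa\log^{-2}k=o(1)$ and $g$ is integrable, \eqref{eq:Z} gives
\[
k(1-\pi(Z_\ell))\ge\kappa+\int_0^1g(\beta^2\xi)\,d\xi-o(1).
\]
The integral tends to $\gamma$ as $\beta\to1$. Hence case (B), with $\ell=N!$, proves the
first statement of \eqref{it:zyc}. Case (A) gives
$k(1-\pi(Z_\ell))\ge\kappa-O_\ell(1)$ for every $\ell\ge3$. Together with
$\pi(Z_\ell)\ge\alpha^{(k)}$ and \eqref{it:low}, this proves the second statement.

\subsection{Part IV}
It remains to prove the upper bound in \eqref{it:lad}. Fix $\ell\ge3$ and define $y_j$ by
\eqref{eq:y}. By Theorem~\ref{thm:sup}, it suffices to show that
\begin{equation}\label{eq:goal}
\E\,c(U)\ge\kappa+y_1+1-o(1)
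\end{equation}
for every $k$-graph $H$ that admits no homomorphism from $L_\ell$. We may assume that
$\E\,c(U)\le2\log k$.

For $S,T\in V^{k-1}$, write $S\to T$ if $T$ misses $M(S)$. A sequence
$S_1\to\dots\to S_\ell$ with $M(S_\ell)\ne V$ would give a homomorphism from $L_\ell$.
Let $h(S)$ be the largest number of terms in a sequence $S_1\to S_2\to\dots$ that ends in
$S$. Then $1\le h(S)\le\ell$, and $h(S)=\ell$ implies that $M(S)=V$. Also, $S\to T$
implies that $h(S)<h(T)$. For a head $U$, define
\[
\Phi(U)=\max\{h(S):S\text{ is light and }U\text{ misses }M(S)\},
\]
with $\Phi(U)=0$ if there is no such $S$. Thus $0\le\Phi(U)\le\ell-1$. Put
$u_j=\PP(\Phi(U)>j)$, so that $u_{-1}=1$ and $u_{\ell-1}=0$.

Consider a head $U$ with $\Phi(U)=j$. If $j>0$, choose a tuple $S$ attaining the maximum
and let $\mathcal W$ be the set of tails that miss $M(S)$. If $j=0$, let $\mathcal W$
contain all tails. By \eqref{eq:tail}, $\mathcal W$ omits at most a $\log^{-2}k$
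proportion of the tails, and $h(U,W)>j$ for every $W\in\mathcal W$. This has two
consequences.

First, if $j=\ell-1$, then $M(U,W)=V$ for all $W\in\mathcal W$, so $c(U)\ge k/2$. Hence
\begin{equation}\label{eq:top}
u_{\ell-2}\le4\log k/k .
\end{equation}

Second, every head $U'$ with $\Phi(U')\le j$ meets $M(U,W)$ whenever $W\in\mathcal W$ and
$(U,W)$ is light. So, if $1-u_j\ge\log^{-3}k$, then Lemma~\ref{lem:main} gives
\[
c(U)\ge\kappa+\Big(1-\frac1{\log k}\Big)g_j-o(1),\qquad\text{where }
g_j=g\big(1-\max\{u_j,1/k\}\big).
\]
The values $j$ with $1-u_j<\log^{-3}k$ account for less than a $\log^{-3}k$ proportion of
the heads. For these we set $g_j=0$ and use $c(U)\ge0$. We obtain
\[
\E\,c(U)\ge\kappa+\Big(1-\frac1{\log k}\Big)\Sigma-o(1),\qquad\text{where }
\Sigma=\sum_{j=0}^{\ell-1}(u_{j-1}-u_j)g_j .
\]
As $y_1=o(\log k)$, it is enough to prove that $\Sigma\ge y_1+1-o(1)$.

We may assume that $\Sigma\le y_1+1$. Each term of $\Sigma$ is bounded below by an
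absolute constant, because $u_{j-1}-u_j\le1-u_j$ and $qg(q)$ is bounded below on $(0,1)$.
Hence each term is at most $O_\ell(y_1)$. We claim that
\begin{equation}\label{eq:u}
u_j\le e^{-(1-o(1))y_{j+1}}\qquad(0\le j\le\ell-2).
\end{equation}
For $j=\ell-2$, this follows from \eqref{eq:top}. Suppose that it holds for some $j\ge1$.
Since $g(1-u)=\log(1/u)-O(u)$ for small $u$, we have $g_j\ge(1-o(1))y_{j+1}$. Therefore
\[
u_{j-1}\le u_j+O_\ell(y_1/y_{j+1})=O_\ell(y_1e^{-y_j})\le e^{-(1-o(1))y_j},
\]
which proves \eqref{eq:u} by downward induction.

In particular, $u_0\to0$, so every $g_j$ is positive. Moreover, $u_1y_2\to0$ and
$g_1\ge(1-o(1))y_2$. Put $u=\max\{u_0,1/k\}$ and keep only the first two terms of
$\Sigma$. This gives
\[
\Sigma\ge(1-u_0)g_0+(u_0-u_1)g_1\ge\log(1/u)+(1-o(1))\,y_2u-o(1).
\]
Since $\log(1/u)+bu\ge\log b+1$ for all $b,u>0$, and $\log y_2=y_1$, we conclude that
$\Sigma\ge y_1+1-o(1)$. This proves \eqref{eq:goal} and completes the proof of
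Theorem~\ref{thm:main}. \qed

\end{document}
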